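\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Hom}{Hom}

\title[Hilbert Irreducibility for Dynamical Galois Groups]{Hilbert Irreducibility for Dynamical Galois Groups of Trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

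\begin{document}

\begin{abstract} \normalsize We prove a Hilbert irreducibility theorem for the whole tower of iterates of certain post-critically infinite polynomials. In every degree $d\ne 3$, we give explicit trinomials $\phi\in\Z[x]$ whose arboreal Galois representation over any prescribed number field is surjective at a non-thin set of rational base points. These include all of Looper's trinomials $x^p+kpx^{p-1}-kp$ with $p\ge 5$. The results are unconditional, and the base points have infinite orbits that do not meet the critical orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraic extension of $\Q$, let $\varphi\in K[x]$ have degree $d\ge 2$, and write $\varphi^n$ for its $n$th iterate. The iterated pre-images of a base point $\alpha\in K$ form a rooted tree
\[T_\infty=\bigsqcup_{n\ge 0}\varphi^{-n}(\alpha),\]
in which the children of a vertex $y$ are the roots of $\varphi(x)-y$. We always take $\alpha$ so that the polynomials $\varphi^n(x)-\alpha$ are separable. Every vertex then has $d$ children, and $\Aut(T_\infty)$ is the infinite wreath power of $S_d$. We write $G_K(\varphi,\alpha)$ for the image of the arboreal representation $\Gal(\overline K/K)\to\Aut(T_\infty)$.

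Odoni \cite{Odoni} conjectured that this representation is surjective for some $\varphi$ of each degree, and he gave a quadratic example \cite{Odoni2}. Looper \cite{Looper} settled the prime degrees over $\Q$, using the base point $0$ and the trinomials
\[\phi_{(d,k)}(x)=x^d+kdx^{d-1}-kd.\]
Further cases are due to Kadets \cite{Kadets} and Benedetto--Juul \cite{BJ}, and Specter \cite{Specter} treated all degrees over all number fields. In these constructions, as in the recent examples of \cite{HJLMS}, the base point is preperiodic. In Stoll's work on $x^2+c$ \cite{Stoll,Stoll2}, it is the critical point. Either assumption controls the common factors of the numbers $\varphi^n(\gamma)-\alpha$, for $\gamma$ a critical point. Either assumption also leaves only finitely many rational base points for a given polynomial.

One expects much more. Suppose that the representation attached to $\varphi\in\Q[x]$ is surjective at a transcendental base point. By Hilbert's irreducibility theorem, the $\alpha\in\Q$ at which surjectivity fails on the first $n$ levels form a thin set $E_n$. As Looper points out in the setting of the generic polynomial, nothing formal prevents such thin sets from covering the parameter space. This leads to the following question.

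\begin{question}\label{q:main} Does Hilbert's theorem hold for all of the iterates of $\varphi$ at once? More precisely, is the set of $\alpha\in\Q$ with $G_\Q(\varphi,\alpha)=\Aut(T_\infty)$ non-thin? \end{question}

Over a general Hilbertian field the answer is negative \cite{DK,Gotshall}. For post-critically finite maps, whose generic group is a much smaller subgroup of $\Aut(T_\infty)$, several specialization theorems are known \cite{BFHJY,BEK,BGJT}. The full group, however, has infinitely many open subgroups of index two, and no finite level detects surjectivity. The finite index theorems available for general base points assume the $abc$ conjecture or Vojta's conjecture; see \cite{BT,Jones}. We know of no polynomial in the literature that has been shown to have a surjective representation at infinitely many rational base points.

In this article we answer Question \ref{q:main} for the trinomials $\phi_{(d,k)}$. Call a pair of positive integers $(d,k)$ \emph{admissible} if
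\[d\ge 2,\qquad d\ne 3,\qquad (d,k)=1,\qquad\text{and } k\equiv 3\Mod 4 \text{ whenever } d\equiv 2\Mod 4.\]
Admissible pairs exist in every degree $d\ge2$ other than $3$. They include all of the pairs $(p,k)$ with $p\ge 5$ considered in \cite{Looper}.

\begin{thm}\label{thm:nonthin} Let $(d,k)$ be admissible. Let $K$ be a number field, or more generally an algebraic extension of $\Q$ in which only finitely many primes ramify. Then
\[\{\alpha\in\Q : G_K(\phi_{(d,k)},\alpha)=\Aut(T_\infty)\}\]
is not a thin subset of $\Q$. \end{thm}

We deduce this from a density one statement along infinitely many double covers of the line of base points.

\begin{thm}\label{thm:conic} Let $(d,k)$ be admissible. There are infinitely many squarefree integers $\kappa\neq 1$ with the following property. For every field $K$ as in Theorem \ref{thm:nonthin}, we have
\[G_K\Bigl(\phi_{(d,k)},\frac{-kd\,t^2}{t^2-\kappa}\Bigr)=\Aut(T_\infty)\]
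for all integers $t$ coprime to $\kappa$, outside a set of natural density zero. \end{thm}

For almost all $t$ these base points are not integers. Their orbits are therefore infinite, and disjoint from the critical orbits. Since $K$ is arbitrary, we also find that one conjugacy class suffices for Odoni's conjecture over all number fields.

\begin{cor}\label{cor:universal} For every $d\ge 2$ with $d\ne 3$, there is a monic $\phi\in\Z[x]$ of degree $d$ such that, for every number field $K$, infinitely many of the conjugates $\psi(x)=\phi(x+\alpha)-\alpha$ with $\alpha\in\Q$ satisfy $G_K(\psi,0)=\Aut(T_\infty)$. \end{cor}

In prime degree, the method gives explicit families with no exceptions.

\begin{thm}\label{thm:explicit} Let $p\ge 5$ be prime, and let $k\in\Z^+$ be coprime to $p$. If $t$ is any integer multiple of $p\bigl((k(p-1))^{p-1}-p\bigr)$, then
\[G_\Q\Bigl(\phi_{(p,k)},\frac{-kp\,t^2}{t^2+p-1}\Bigr)=\Aut(T_\infty).\]
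\end{thm}

For example, $x^5+5x^4-5$ has a surjective representation at $-5t^2/(t^2+4)$ whenever $1255\mid t$. The case $t=0$ of Theorem \ref{thm:explicit} is Looper's surjectivity theorem for $p\ge 5$, without the hypothesis $k\equiv 1\Mod 3$.

The usual route to surjectivity is to find, for each $n$, a prime dividing $\varphi^n(\gamma)-\alpha$ to odd multiplicity and dividing no earlier term. We do not know how to find such primes for our base points, and we avoid them in two steps. In Section \ref{section:criterion}, we show that it suffices for the numbers $\varphi^n(\gamma)-\alpha$ to have independent valuations modulo $2$, provided that the Galois group at each vertex is primitive. For $d=2$ this follows from a criterion of Stoll \cite{Stoll}. Most of the work is in odd degree, where there are potential relations that the abelianization of $\Aut(T_\infty)$ does not see. In Section \ref{section:reciprocity}, we prove the independence by examining the \emph{first} term of a hypothetical relation, modulo primes at which the critical orbit is about to land on a fixed point. Stoll \cite{Stoll2} uses this device for $x^2+c$ with base point $0$, and it goes back to \cite{Stoll}. Our observation is that the resulting quadratic symbol depends on $\alpha$ only through the square class of $\alpha(\alpha+kd)$, so that $\alpha$ is free to move along a conic. This handles all relations beginning beyond a fixed level. The others are removed in Section \ref{section:local}, and the proofs are completed in Section \ref{section:hilbert}.

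Our base points are sparse among all rational numbers, and we do not prove that the set in Theorem \ref{thm:nonthin} has positive density in $\Q$. We also leave open the case $d=3$.

\section{Maximality Without Primitive Prime Divisors}\label{section:criterion}

In this section, $d\ge 2$ and $k\ge 1$ are arbitrary, and $\phi=\phi_{(d,k)}$. Throughout the article we put
\[z=-kd,\qquad c_0=-k(d-1),\qquad c_n=\phi^n(c_0).\]
Then
\begin{equation}\label{eq:shape}\phi(x)-z=x^{d-1}(x-z),\qquad \phi'(x)=dx^{d-2}(x-c_0).\end{equation}
In particular $\phi(0)=\phi(z)=z$, and the $\phi^n(x)-\alpha$ are separable when $\alpha\notin\{z,c_1,c_2,\dots\}$. Fix such an $\alpha\in\Q$.

\begin{definition*} A prime $p$ is \textup{good} for $\alpha$ if $p\nmid kd(d-1)$ and $v_p(\alpha-z)=0$. \end{definition*}

The goal of the section is the following criterion.

\begin{thm}\label{thm:criterion} Suppose that $d\ne 3$, and that:
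\begin{enumerate}[topsep=5pt,itemsep=2pt]
\item[\textup{(1)}] for every vertex $y$ of $T_\infty$, the Galois group of $\phi(x)-y$ over $\Q(y)$ is a primitive (in particular, transitive) subgroup of $S_d$;
\item[\textup{(2)}] for every nonempty finite $S\subset\Z^+$, there is a good prime at which $\prod_{n\in S}(c_n-\alpha)$ has odd valuation.
\end{enumerate}
Then $G_\Q(\phi,\alpha)=\Aut(T_\infty)$. If the primes in \textup{(2)} can be chosen unramified in an algebraic extension $K$ of $\Q$, then $G_K(\phi,\alpha)=\Aut(T_\infty)$ as well. \end{thm}

We first describe the inertia groups above good primes; compare \cite[\S 2]{Looper}.

\begin{lem}\label{lem:inertia} Let $y$ be a vertex, let $E$ be the splitting field of $\phi(x)-y$ over $\Q(y)$, and let $\mathfrak Q$ be a prime of $E$ above a good prime. Then $y-z$ is a unit at $\mathfrak Q$, and at most one pair of roots of $\phi(x)-y$ is congruent modulo $\mathfrak Q$. The inertia group of $\mathfrak Q$ over $\Q(y)$ is trivial, or is generated by the transposition of that pair. \end{lem}

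\begin{proof} As $\alpha$ is integral at a good prime and $\phi$ is monic, every vertex is integral above that prime. If $y\equiv z\Mod{\mathfrak Q}$, then applying an iterate of $\phi$ gives $\alpha\equiv z$, which is excluded. Thus $\phi(0)-y=z-y$ is a unit, and by (\ref{eq:shape}) the only possible multiple root of $\phi(x)-y$ modulo $\mathfrak Q$ is $c_0$. Since $c_0$ is a simple root of $\phi'$ modulo $\mathfrak Q$, its multiplicity is at most two. Inertia preserves the residue class of each root, which gives the last assertion. \end{proof}

By (\ref{eq:shape}), with $\epsilon=(-1)^{d(d-1)/2}$, we have
\[\delta(y):=\Disc(\phi(x)-y)=\epsilon d^d(c_1-y)(z-y)^{d-2}.\]
For a vertex $v$ and $r\ge 1$, it follows that
\begin{equation}\label{eq:Delta}\Delta_r(v):=\prod_{y\in\phi^{-(r-1)}(v)}\delta(y)=(\epsilon d^d)^{d^{r-1}}(c_r-v)(z-v)^{d-2}.\end{equation}
By definition,
\begin{equation}\label{eq:norm}\prod_{v\in\phi^{-j}(y)}\Delta_r(v)=\Delta_{r+j}(y).\end{equation}
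Above a good prime, $\Delta_r(v)$ and $c_r-v$ have the same valuation.

Let $T_r(v)$ be the subtree of height $r$ with root $v$, let $W_n=\Aut(T_n(\alpha))$, and let $K_n$ be the splitting field of $\phi^n(x)-\alpha$ over $\Q$. A square root of $\Delta_s(v)$ is given by a product of differences of siblings in $\phi^{-s}(v)$. For $s\le r$, the group $\Aut(T_r(v))$ permutes these differences up to sign, and so acts on their product through a character $\chi_{v,s}$ with values in $\{\pm1\}$.

\begin{lem}\label{lem:groups} The following statements hold.
\begin{enumerate}[topsep=5pt,itemsep=2pt]
\item[\textup{(a)}] The characters $\chi_{v,1},\dots,\chi_{v,r}$ form a basis of $\Hom(\Aut(T_r(v)),\{\pm1\})$.
\item[\textup{(b)}] Every simple quotient of $W_n$ has order two.
\item[\textup{(c)}] Let $H\le S_d^N$ surject onto each factor, and onto $\{\pm1\}^N$ under the coordinatewise sign map. Then $H=S_d^N$.
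\end{enumerate}
\end{lem}

\begin{proof} (a) The abelianization of the $r$-fold wreath power of $S_d$ is $\{\pm1\}^r$, so it is enough to show independence. An automorphism that is trivial on $T_{s-1}(v)$ and induces a single transposition on $\phi^{-s}(v)$ has $\chi_{v,s}=-1$, and $\chi_{v,s'}=1$ for all $s'<s$.

(b) Write $W_n=S_d^N\rtimes W_{n-1}$. If $S_d^N$ has trivial image in a simple quotient, we conclude by induction on $n$. Otherwise $S_d^N$ surjects onto the quotient, and then so does one of its factors. Every simple quotient of $S_d$ has order two.

(c) By induction on $N$, the projection of $H$ to the first $N-1$ factors is onto. Its kernel is a normal subgroup of the last factor. If this subgroup is proper, it lies in $A_d$. The last sign character on $H$ then factors through $S_d^{N-1}$, and so is a product of the other sign characters, contrary to the hypothesis. \end{proof}

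The next proposition is the main step toward Theorem \ref{thm:criterion}.

\begin{prop}\label{prop:signs} Suppose that $d\ne 3$, that condition \textup{(2)} of Theorem \ref{thm:criterion} holds, and that $\Gal(K_{n-1}/\Q)=W_{n-1}$. Then the elements $\delta(y)$, for $y\in\phi^{-(n-1)}(\alpha)$, are independent in $K_{n-1}^*/K_{n-1}^{*2}$. \end{prop}

\begin{proof} Put $L=\phi^{-(n-1)}(\alpha)$, and let $R$ be the collection of subsets $I\subset L$ for which $\prod_{y\in I}\delta(y)$ is a square in $K_{n-1}$. Then $R$ is closed under symmetric difference and under the action of $W_{n-1}$. We must show that $R$ contains only the empty set.

First, $L\notin R$. Otherwise $\sqrt{\Delta_n(\alpha)}$ lies in $K_{n-1}$ and defines a character of $W_{n-1}$. By Lemma \ref{lem:groups}(a), the product $\prod_{s\in S}\Delta_s(\alpha)$ is then a square in $\Q$ for some $S\subset\{1,\dots,n\}$ containing $n$, contradicting (2).

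Now suppose that $I\in R$ is nonempty. For a vertex $v$ of level at most $n-1$, let $L(v)$ be the set of its descendants in $L$. Let $j$ be minimal such that $I$ is a union of sets $L(v)$ with $v$ of level $j$. As $I\ne L$, we have $1\le j\le n-1$. By minimality, there is a vertex $y$ of level $j-1$ whose children $v_1,\dots,v_d$ can be numbered so that $L(v_1)\subset I$ and $L(v_2)\cap I=\emptyset$. Let $g\in W_{n-1}$ exchange the subtrees rooted at $v_1$ and $v_2$, and fix all other vertices. The symmetric difference of $I$ and $gI$ is $L(v_1)\cup L(v_2)$. Hence this set lies in $R$, as does the corresponding set for any pair of siblings of level $j$. If $d$ is even, $L$ is a disjoint union of such sets, and we have a contradiction.

We may therefore assume that $d$ is odd, so that $d\ge 5$. Put $r=n-j$, $F=\Q(y)$ and $E=F(v_1,\dots,v_d)$. Then $\Gal(E/F)=S_d$, and $\Delta_r(v_1)\Delta_r(v_2)$ is a square in $K_{n-1}$. We proceed in three steps.

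\smallskip
\emph{Step 1: descent to $E$.} Let $U\le W_{n-1}$ be the subgroup fixing $T_r(y)$ pointwise. Then
\[\Gal(K_{n-1}/F)=\Aut(T_r(y))\times U,\qquad \Gal(K_{n-1}/E)=\prod_{i=1}^d\Aut(T_{r-1}(v_i))\times U.\]
A homomorphism $U\to\{\pm1\}$ extends to $\Gal(K_{n-1}/F)$, trivially on the first factor, and so corresponds to the square root of an element of $F^*$. By Lemma \ref{lem:groups}(a) and Kummer theory, there are $\rho\in F^*$ and subsets $J_i\subset\{1,\dots,r-1\}$ such that
\[\rho\,\Delta_r(v_1)\Delta_r(v_2)\prod_{i=1}^d\prod_{s\in J_i}\Delta_s(v_i)\in E^{*2}.\]
Multiply this element by its image under the transposition $(v_1\ v_3)\in\Gal(E/F)$. Let $S$ consist of $r$ together with the symmetric difference of $J_1$ and $J_3$, and put
\[Q_i=\prod_{s\in S}\Delta_s(v_i).\]
We find that $Q_1Q_3\in E^{*2}$. The group $\Gal(E/F)$ permutes the $Q_i$ as it permutes the $v_i$. Thus, for all $i\ne i'$, the product $Q_iQ_{i'}$ has a square root $w_{ii'}\in E$.

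\smallskip
\emph{Step 2: a transposition $\tau=(a\ b)$ fixes $w_{ii'}$ whenever it preserves $\{i,i'\}$.} If $\{i,i'\}$ is disjoint from $\{a,b\}$, then $\tau(w_{ii'})=\eta\, w_{ii'}$ with $\eta=\pm1$. The centralizer of $\tau$ is transitive on such pairs, so $\eta$ does not depend on the pair. Since $d\ge 5$, there are three distinct indices $i,i',i''$ outside $\{a,b\}$, and
\[w_{ii'}w_{i'i''}w_{i''i}=\pm Q_iQ_{i'}Q_{i''}\]
is fixed by $\tau$. Hence $\eta^3=1$, and $\eta=1$. For the remaining pair, choose $i\notin\{a,b\}$. Then $w_{ab}=\pm w_{ai}\tau(w_{ai})/Q_i$, which is also fixed by $\tau$.

\smallskip
\emph{Step 3: valuations.} Let $\mathfrak q$ be a prime of $F$ above a good prime $p$, and let $\mathfrak Q$ be a prime of $E$ above $\mathfrak q$. By Lemma \ref{lem:inertia}, we can choose a transposition $\tau$ such that $\langle\tau\rangle$ contains the inertia group of $\mathfrak Q$ over $F$, and such that the $d-2\ge 3$ roots fixed by $\tau$ are distinct modulo $\mathfrak Q$.

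At most two points of the orbit $\{c_s\bmod p: s\ge 1\}$ can have the same image under $\phi$. Indeed, if $s<s'$ and $c_{s+1}\equiv c_{s'+1}$, then $c_{s'}$ is periodic modulo $p$, and $\phi$ is injective on periodic points. As all the $v_i$ map to $y$, some root $v_h$ fixed by $\tau$ is congruent to no $c_s$. By (\ref{eq:Delta}) and Lemma \ref{lem:inertia}, $Q_h$ is a unit at $\mathfrak Q$.

Since $d$ is odd, the indices other than $h$ can be partitioned into pairs preserved by $\tau$. By Step 2,
\[Q_1\cdots Q_d=Q_h\,w^2\]
for some $w\in E$ fixed by $\tau$. Thus $w$ lies in the inertia field of $\mathfrak Q$ over $F$, which has the same value group as $F$. It follows that $Q_1\cdots Q_d\in F$ has even valuation at $\mathfrak q$. This holds for every $\mathfrak q$ above a good prime. By (\ref{eq:norm}), the number
\[N_{F/\Q}(Q_1\cdots Q_d)=\prod_{s\in S}\Delta_{s+j}(\alpha)\]
therefore has even valuation at every good prime. As $S$ is nonempty, this contradicts (2). \end{proof}

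\begin{proof}[Proof of Theorem \ref{thm:criterion}] We show by induction that $\Gal(K_n/\Q)=W_n$, the case $n=0$ being trivial. Assume the statement for $n-1$, and let $y$ be a vertex of level $n-1$. The norm of $\delta(y)$ from $\Q(y)$ to $\Q$ is $\Delta_n(\alpha)$. By (2), $\delta(y)$ has odd valuation at some prime of $\Q(y)$ above a good prime, and this prime ramifies in the splitting field of $\phi(x)-y$. By Lemma \ref{lem:inertia}, the Galois group of $\phi(x)-y$ over $\Q(y)$ contains a transposition. It is primitive by (1), so it equals $S_d$ by Jordan's theorem.

Now view $H=\Gal(K_n/K_{n-1})$ as a subgroup of $S_d^N$, where $N=d^{n-1}$. By Proposition \ref{prop:signs}, $H$ surjects onto $\{\pm1\}^N$. As $K_{n-1}/\Q(y)$ is Galois, the projection of $H$ to the factor indexed by $y$ is a normal subgroup of $S_d$. It contains an odd permutation, so it is all of $S_d$. Lemma \ref{lem:groups}(c) gives $H=S_d^N$, completing the induction.

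For the last assertion, we may replace $K$ by its Galois closure over $\Q$. Suppose that $K\cap K_n\ne\Q$ for some $n$. By Lemma \ref{lem:groups}(a) and (b), $K$ then contains a square root of $\prod_{s\in S}\Delta_s(\alpha)$ for some nonempty $S$. This product has odd valuation at a prime unramified in $K$, which is impossible. Hence $\Gal(KK_n/K)=W_n$ for all $n$. \end{proof}

\begin{rmk} When $d=3$, a ramified prime leaves only one simple root in Step 3, and this root may lie in the critical orbit modulo $p$. This is why the argument does not cover cubics. \end{rmk}

\section{Quadratic Reciprocity Along the Critical Orbit}\label{section:reciprocity}

From now on, $(d,k)$ is admissible. Since $c_0-z=k$, repeated use of (\ref{eq:shape}) gives, for $m\ge1$,
\begin{equation}\label{eq:orbit} c_m-z=k(c_0\cdots c_{m-1})^{d-1},\qquad c_m=ku_m,\quad\text{where } u_m:=(c_0\cdots c_{m-1})^{d-1}-d.\end{equation}

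\begin{lem}\label{lem:orbit} The integers $u_m$, $m\ge 1$, are pairwise coprime and coprime to $kd(d-1)$; in particular, they are odd. We have $u_m>1$ for all $m\ge 2$, and also for $m=1$ if $d$ is odd. \end{lem}

\begin{proof} The integer $c_0=-k(d-1)$ is coprime to $d$. If $c_0,\dots,c_{m-1}$ are coprime to $d$, then (\ref{eq:orbit}) shows that $u_m$ is coprime to $d$ and to $c_0\cdots c_{m-1}$, and that $c_m$ is coprime to $d$. The first claim follows by induction.

If $d$ is odd, then $d\ge 5$ and $u_m\ge 4^{d-1}-d>1$. If $d$ is even, then $c_0\le -3$ and $c_1\le-5$. By induction, $c_0\cdots c_{m-1}\ge 15$ and $u_m\ge 15^{d-1}-d>1$ for all $m\ge 2$. \end{proof}

\begin{definition*} A nonzero integer $\kappa$ is a \textup{persistent nonresidue} if the Jacobi symbol $\leg{\kappa}{u_m}$ equals $-1$ for all sufficiently large $m$. \end{definition*}

\begin{lem}\label{lem:kappa} There are infinitely many primes $q\nmid kd$ that divide a squarefree persistent nonresidue. Moreover, if $d$ is odd, then $\leg{1-d}{u_m}=-1$ for all $m\ge 1$. \end{lem}

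\begin{proof} For an odd prime $\ell$, put $\ell^*=(-1)^{(\ell-1)/2}\ell$. If $\ell$ divides some $c_j$, then quadratic reciprocity and (\ref{eq:orbit}) give
\begin{equation}\label{eq:constant}\leg{\ell^*}{u_m}=\leg{u_m}{\ell}=\leg{-d}{\ell}\ne 0\qquad\text{for all } m>\max(j,1).\end{equation}
We first produce one persistent nonresidue.

Suppose that $d$ is odd. The Kronecker symbol $\chi=\leg{4(1-d)}{\cdot}$ is a Dirichlet character modulo $4(d-1)$, with $\chi(-1)=-1$ and $\chi(d)=\leg{4}{d}=1$. Since $4(d-1)$ divides $c_0^{d-1}$, we have $u_m\equiv-d\Mod{4(d-1)}$. Hence $\leg{1-d}{u_m}=\chi(-d)=-1$ for all $m\ge 1$.

If $d$ is even, it suffices by (\ref{eq:constant}) to find a prime $\ell$ dividing the odd integer $c_0c_1$, with $\leg{-d}{\ell}=-1$. If $4\mid d$, then $\leg{-d}{d-1}=\leg{-1}{d-1}=-1$, so some prime divisor of $d-1$ will do. If $d\equiv 2\Mod 4$, put $a=|c_0|$ and $b=|u_1|=a^{d-1}+d$. By admissibility, $a\equiv 3\Mod 4$ and $b\equiv 1\Mod 4$. Thus
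\[\leg{-d}{b}=\leg{a}{b}=\leg{b}{a}=\leg{d}{a}=-\leg{-d}{a},\]
and some prime divisor of $ab$ will do.

Taking the squarefree part, we obtain in all cases a squarefree persistent nonresidue $\kappa_0$. By Lemma \ref{lem:orbit}, infinitely many odd primes $q\nmid kd\kappa_0$ divide some $u_j$. For each of them, (\ref{eq:constant}) shows that one of $q^*$ and $q^*\kappa_0$ is a persistent nonresidue. \end{proof}

Fix a persistent nonresidue $\kappa$; it is not a square. For $t\in\Z$ and $n\geq 1$, put
\begin{equation}\label{eq:alpha}\alpha_t=\frac{zt^2}{t^2-\kappa}=z+\frac{z\kappa}{t^2-\kappa}\end{equation}
and
\begin{equation}\label{eq:A} A_n(t)=(t^2-\kappa)(c_n-\alpha_t)=(c_n-z)t^2-\kappa c_n\in\Z.\end{equation}
The numbers $\alpha_t$ are bounded, and each value is taken at most twice. As the $c_n$ are integers, all but finitely many $t$ satisfy $A_n(t)\ne 0$ for every $n\ge 1$. We consider only such $t$. Note also that $\alpha_t\neq z$.

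Let $\Sigma$ be a finite set of primes containing the divisors of $kd(d-1)\kappa$.

\begin{lem}\label{lem:good} If a prime $p\notin\Sigma$ divides $A_m(t)$ for some $m$, then $p$ is good for $\alpha_t$, and $v_p(c_n-\alpha_t)=v_p(A_n(t))$ for all $n$. \end{lem}

\begin{proof} We have $A_m(t)=(t^2-\kappa)(c_m-z)-z\kappa$ and $p\nmid z\kappa$. Hence $p\nmid t^2-\kappa$. Now apply (\ref{eq:alpha}) and (\ref{eq:A}). \end{proof}

Put $P=4\prod_{p\in\Sigma}p$. Call an integer $M\ge 1$ a \emph{threshold} for $\Sigma$ if every $m>M$ satisfies
\[(u_m,P)=1,\qquad \leg{\kappa}{u_m}=-1,\]
and $u_m\equiv u_{m'}\Mod P$ for some $1\le m'\le M$ with $u_{m'}>0$. Thresholds exist, by Lemma \ref{lem:orbit} and the fact that there are finitely many residue classes modulo $P$. They do not depend on $t$, which is essential in what follows.

\begin{prop}\label{prop:reciprocity} Let $M$ be a threshold for $\Sigma$, and let $S\subset\Z^+$ be finite and nonempty, with $\min S>M$. Then $\prod_{n\in S}A_n(t)$ has odd valuation at some prime outside $\Sigma$. \end{prop}

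\begin{proof} Write $A_n=A_n(t)$, and suppose that
\begin{equation}\label{eq:relation}\prod_{n\in S}A_n=ey^2,\end{equation}
where $y\in\Z$ and all prime factors of the integer $e$ lie in $\Sigma$. Put $e'=e(-\kappa z)^{|S|}$. Let $m=\min S$, and choose $m'\le M$ as in the definition of a threshold. The prime factors of $e'$ lie in $\Sigma$, so quadratic reciprocity gives
\begin{equation}\label{eq:same}\leg{e'}{u_m}=\leg{e'}{u_{m'}}.\end{equation}

If a prime $p$ divides $u_j$, then $c_n\equiv z\Mod p$ for all $n>j$ by (\ref{eq:orbit}), and hence
\begin{equation}\label{eq:tail} A_n\equiv-\kappa z\Mod p\qquad\text{for all } n>j.\end{equation}
Take $j=m'$. For every $p\mid u_{m'}$, we obtain $ey^2\equiv(-\kappa z)^{|S|}\not\equiv 0\Mod p$. Therefore $\leg{e'}{u_{m'}}=1$.

Next take $j=m$, and let $p$ be a prime with $v_p(u_m)$ odd. By (\ref{eq:tail}), the $A_n$ with $n>m$ are units at $p$, so (\ref{eq:relation}) forces $v_p(A_m)$ to be even. In the expression
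\[A_m=(c_m-z)t^2-\kappa c_m,\]
the first term is zero or has even valuation, while the second has odd valuation. The first term must therefore have strictly smaller valuation. As $p\mid c_m$, it follows that $A_m\in -zt^2(1+p\Z_p)$. Using (\ref{eq:tail}) for the other factors, we get
\[\prod_{n\in S}A_n\in(-z)(-\kappa z)^{|S|-1}\,\Q_p^{*2}=\kappa(-\kappa z)^{|S|}\,\Q_p^{*2}.\]
Comparison with (\ref{eq:relation}) gives $\leg{\kappa e'}{p}=1$. This holds for every $p$ with $v_p(u_m)$ odd, so $\leg{\kappa e'}{u_m}=1$. By (\ref{eq:same}), we conclude that $\leg{\kappa}{u_m}=1$, a contradiction. \end{proof}

This is already enough for the explicit families.

\begin{proof}[Proof of Theorem \ref{thm:explicit}] Take $d=p$ and $\kappa=1-p$, and let $\Sigma$ be the set of primes dividing $kp(p-1)$. The base point is $\alpha_t$, with $pu_1\mid t$, and all $A_n(t)$ are positive. We have $\phi(x)\equiv x^p\Mod p$, $\phi^n(0)=-kp$ and $v_p(\alpha_t)\ge 2$, so each $\phi^n(x)-\alpha_t$ is Eisenstein at $p$. Hence $\phi(x)-y$ is irreducible over $\Q(y)$ for every vertex $y$. Transitive groups of prime degree are primitive, so condition (1) of Theorem \ref{thm:criterion} holds.

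For all $m\ge 1$, formula (\ref{eq:orbit}) shows that $u_m\equiv 1\Mod p$, and that $u_m\equiv-p$ modulo $8$ and modulo every prime dividing $k(p-1)$. By Lemmas \ref{lem:orbit} and \ref{lem:kappa}, $M=1$ is a threshold. Proposition \ref{prop:reciprocity} and Lemma \ref{lem:good} give condition (2) when $1\notin S$.

Finally, $u_1$ is not a square, since $\leg{\kappa}{u_1}=-1$. Let $\ell$ be a prime with $v_\ell(u_1)$ odd; then $\ell\notin\Sigma$. As $u_1\mid t$, we have $v_\ell(A_1(t))=v_\ell(u_1)$, while $\ell\nmid A_n(t)$ for $n>1$ by (\ref{eq:tail}). This gives condition (2) when $1\in S$. \end{proof}

\section{Local Conditions on the Base Point}\label{section:local}

In general, two things remain to be arranged: primitivity at each vertex, and the exclusion of relations that begin below the threshold. Each follows from conditions on $t$ at finitely many primes. We say that \emph{almost all} integers have a property if the exceptions have natural density zero. We keep $\kappa$ and $\Sigma$ as in Section \ref{section:reciprocity}.

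The first lemma adapts the double transitivity argument of \cite{MS} and \cite[\S 4]{Looper}.

\begin{lem}\label{lem:2trans} Let $\alpha\in\Q$. Suppose that there are primes $\ell$ and $q\nmid z$ with $v_\ell(\alpha)=-1$ and $v_q(\alpha-z)=1$. Then for every vertex $y$, the Galois group of $\phi(x)-y$ over $\Q(y)$ is doubly transitive, and hence primitive. \end{lem}

\begin{proof} The $\ell$-adic Newton polygon of $\phi^n(x)-\alpha$ is the segment from $(0,-1)$ to $(d^n,0)$. Thus each $\phi^n(x)-\alpha$ is irreducible over $\Q$, and each $\phi(x)-y$ is irreducible over $\Q(y)$.

Suppose that $b\in\Z_q$ satisfies $v_q(b-z)=1$. Then $\phi(x)-b\equiv x^{d-1}(x-z)\Mod q$, and Hensel's lemma gives
\[\phi(x)-b=(x-b')g(x)\]
over $\Z_q$, with $b'\equiv z$ and $g(x)\equiv x^{d-1}$ modulo $q$. The identity $(b')^{d-1}(b'-z)=b-z$ shows that $v_q(b'-z)=1$. The identity $-b'g(0)=z-b$ shows that $g$ is Eisenstein.

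Starting from $\alpha$, we see by induction that each $\phi^n(x)-\alpha$ has a root $b\in\Z_q$ with $v_q(b-z)=1$. If $y$ has level $n$, we may embed $\Q(y)$ in $\Q_q$ by sending $y$ to $b$. The corresponding decomposition group fixes one root of $\phi(x)-y$ and is transitive on the others. \end{proof}

\begin{lem}\label{lem:sieve} Let $g\in\Z[T]$ have a simple root modulo every prime in a set $\mathcal L$ of positive density. Then for almost all $t\in\Z$, there is an $\ell\in\mathcal L$ with $v_\ell(g(t))=1$. \end{lem}

\begin{proof} Of the $\ell$ lifts of a simple root to $\Z/\ell^2\Z$, exactly one is a root of $g$. By the Chinese remainder theorem, the upper density of the exceptional $t$ is at most $\prod\bigl(1-(\ell-1)/\ell^2\bigr)$, the product being over any finite subset of $\mathcal L$. These products tend to zero, since $\sum_{\ell\in\mathcal L}1/\ell$ diverges. \end{proof}

The Chebotarev argument in the next proof follows \cite{BGHKST}.

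\begin{prop}\label{prop:small} Fix $m\ge 1$. For almost all $t\in\Z$, there is a prime $\ell\notin\Sigma$ such that $v_\ell(A_m(t))=1$, and $\ell\nmid A_n(t)$ for all $n>m$. \end{prop}

\begin{proof} Let $p$ be a prime dividing $u_{m+1}$. By (\ref{eq:orbit}) and Lemma \ref{lem:orbit}, we have $c_m\not\equiv z$ and $c_{m+2}\equiv z$ modulo $p$. As $z$ is fixed, $c_m$ is not periodic modulo $p$.

Let $F$ be the splitting field of the separable quadratic polynomial $A_m(T)\in\Z[T]$. Let $\mathfrak p$ be a prime of $F$ above $p$, with residue field $\F$, and put $r=|\F|$. Every point of $\phi^r(\F)$ is periodic, so $\phi^r(x)-c_m$ has no root in $\F$. Let $E$ be the splitting field of this polynomial over $F$; it is Galois over $\Q$. In the decomposition group of a prime of $E$ above $\mathfrak p$, choose $\sigma\in\Gal(E/F)$ inducing the Frobenius automorphism over $\F$. Then $\sigma$ fixes no root of $\phi^r(x)-c_m$, since a fixed root would reduce to an element of $\F$.

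By the Chebotarev density theorem, the primes $\ell\notin\Sigma$ whose Frobenius class in $\Gal(E/\Q)$ contains $\sigma$ form a set $\mathcal L$ of positive density. After removing finitely many of them, we may assume that for each $\ell\in\mathcal L$, the polynomial $A_m(T)$ has a simple root modulo $\ell$, and $\phi^r(x)-c_m$ has no root modulo $\ell$. In particular, $c_m$ is not periodic modulo $\ell$.

By Lemma \ref{lem:sieve}, almost all $t$ satisfy $v_\ell(A_m(t))=1$ for some $\ell\in\mathcal L$. If this $\ell$ also divided $A_n(t)$ with $n>m$, Lemma \ref{lem:good} would give $c_m\equiv\alpha_t\equiv c_n\Mod\ell$, and $c_m$ would be periodic modulo $\ell$. \end{proof}

\section{Application of Hilbert's Irreducibility Theorem}\label{section:hilbert}

We now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:conic}] Let $\kappa$ be a squarefree persistent nonresidue having a prime factor $q\nmid kd$. By Lemma \ref{lem:kappa}, there are infinitely many such $\kappa$. Given $K$, let $\Sigma$ consist of the primes that divide $kd(d-1)\kappa$ or ramify in $K$, and let $M$ be a threshold for $\Sigma$.

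Almost all integers $t$ have the following three properties:
\begin{enumerate}[topsep=5pt,itemsep=2pt]
\item[(i)] $A_n(t)\ne 0$ for all $n\ge 1$;
\item[(ii)] $v_\ell(t^2-\kappa)=1$ for some prime $\ell\notin\Sigma$;
\item[(iii)] the conclusion of Proposition \ref{prop:small} holds for each of $m=1,\dots,M$.
\end{enumerate}
Here (ii) is Lemma \ref{lem:sieve}, applied to the primes outside $\Sigma$ that split in $\Q(\sqrt\kappa)$. Let $t$ be such an integer, coprime to $\kappa$. We check the hypotheses of Theorem \ref{thm:criterion} for $\alpha_t$.

By (\ref{eq:alpha}), we have $v_\ell(\alpha_t)=-1$ for the prime $\ell$ in (ii), and $v_q(\alpha_t-z)=1$. Lemma \ref{lem:2trans} gives condition (1).

Let $S\subset\Z^+$ be finite and nonempty. We claim that $\prod_{n\in S}A_n(t)$ has odd valuation at a prime outside $\Sigma$. If $\min S>M$, this is Proposition \ref{prop:reciprocity}. If $\min S=m\le M$, we use the prime given by (iii) for $m$. In either case the prime is unramified in $K$, and by Lemma \ref{lem:good} it is a good prime at which $\prod_{n\in S}(c_n-\alpha_t)$ has odd valuation. Thus condition (2) holds, and $G_K(\phi,\alpha_t)=\Aut(T_\infty)$. \end{proof}

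Recall that a subset of $\Q$ is \emph{thin} if it is contained in the union of a finite set and finitely many sets $\pi_i(C_i(\Q))$, where each $C_i$ is an irreducible curve over $\Q$ and $\pi_i:C_i\to\mathbb P^1$ is a morphism of degree at least two. Hilbert's irreducibility theorem, in its quantitative form, states that the integers in a thin set have density zero \cite[\S 3.4]{Serre}.

\begin{proof}[Proof of Theorem \ref{thm:nonthin}] Let $\mathcal T\subset\Q$ be thin, with associated covers $\pi_i:C_i\to\mathbb P^1$. Write $\Q(x)$ for the function field of the target. For $\kappa$ as in Theorem \ref{thm:conic}, the substitution $x=zt^2/(t^2-\kappa)$ defines the quadratic extension
\[\Q(t)=\Q(x)\Bigl(\sqrt{\kappa x(x-z)}\Bigr).\]
Distinct squarefree $\kappa$ give non-isomorphic extensions of $\Q(x)$. Each $\Q(C_i)/\Q(x)$ has only finitely many intermediate fields, so we may choose $\kappa$ such that $\Q(t)$ embeds over $\Q(x)$ in none of the $\Q(C_i)$.

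Each $\Q(C_i)\otimes_{\Q(x)}\Q(t)$ is then a field, of degree at least two over $\Q(t)$. Consequently $\{t\in\Q:\alpha_t\in\mathcal T\}$ is thin, and almost all integers $t$ satisfy $\alpha_t\notin\mathcal T$. The integers coprime to $\kappa$ have positive density, so Theorem \ref{thm:conic} provides a $t$ with $\alpha_t\notin\mathcal T$ and $G_K(\phi,\alpha_t)=\Aut(T_\infty)$. \end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}] Choose $k$ so that $(d,k)$ is admissible, and let $\phi=\phi_{(d,k)}$. Translation by $\alpha\in\Q$ is a Galois-equivariant isomorphism from the tree of $\phi(x+\alpha)-\alpha$ with root $0$ to the tree of $\phi$ with root $\alpha$. Distinct $\alpha$ give distinct polynomials, and Theorem \ref{thm:nonthin} supplies infinitely many $\alpha$ for each $K$. \end{proof}

\end{document}
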